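# Longest shortest paths in sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Put independent exponential weights on the edges of a sparse random graph. How many edges can a path of minimal weight have? We find the first-order answer for supercritical Erdős–Rényi graphs and for a general class of random graphs with given degrees. It undergoes a phase transition.

## 1 Introduction

First passage percolation is the basic model for routing in a network with random costs. The optimal path between two vertices has a total weight and a number of edges, called its *hopcount*. The largest hopcount from a given source is the number of rounds that the synchronous Bellman–Ford algorithm needs. The largest hopcount over all pairs is the number of rounds after which all routing tables are correct.

On the complete graph with exponential weights, Janson [12] showed that the first quantity is asymptotic to $e\ln n$ and asked about the second. Addario-Berry, Broutin and Lugosi [1] proved that it is asymptotic to $\alpha^*\ln n$, where $\alpha^*\approx3.5911$ solves $\alpha\ln\alpha-\alpha=1$. Amini and Peres [3] determined both constants for random regular graphs.

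For sparse graphs with non-constant degrees, typical hopcounts are known [5, 6], and so is the largest *weight* of an optimal path [2, 9]. For the largest *hopcount* in $G(n,\lambda/n)$, Bhamidi, van der Hofstad and Hooghiemstra [6] obtained a lower bound. To our knowledge, its first-order behaviour has remained open. We determine it here, using the time-reversed construction of uniform attachment trees with freezing due to Bellin, Blanc-Renaudie, Kammerer and Kortchemski [4].

**The model.** For each $n$, let $d_1,\dots,d_n$ be degrees with even sum $\ell_n$. The configuration model $G_n$ is obtained by giving $d_v$ half-edges to vertex $v$ and pairing all half-edges uniformly at random. We assume that there is a random variable $D$ such that, for every $x\ge0$,

$$\frac{\#\{v:d_v=x\}}n\to\mathbb P(D=x),\qquad \frac1n\sum_v d_v^2\to\mathbb E[D^2]<\infty,\qquad \nu:=\frac{\mathbb E[D(D-1)]}{\mathbb E[D]}>1.\tag{1.1}$$

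The edges carry independent exponential weights of mean $1$. For $u,v$ in the same component, $\mathsf H(u,v)$ is the number of edges of the almost surely unique lightest path between them. Set

$$\mathsf{Height}(u)=\max_v\mathsf H(u,v),\qquad \mathsf H_n^*=\max_u\mathsf{Height}(u).$$

Let $X$ have law $\mathbb P(X=x)=(x+1)\mathbb P(D=x+1)/\mathbb E[D]$, so that $\mathbb E[X]=\nu$. Let $\varphi$ be its generating function and $q$ the smallest fixed point of $\varphi$ in $[0,1]$. Put

$$\beta=\frac{\nu}{\nu-1},\qquad \mu=\varphi'(q)\in[0,1).$$

**The largest hopcount.** With the convention $1/0=\infty$, define for $k\in\{1,2\}$

$$\kappa_k=\inf_{1<z<1/\mu}\frac{k+\beta(z-1)}{\ln z}.$$

**Theorem 1.** *Assume (1.1), and that $\mathbb P(D=1)>0$ or $\mathbb P(D=2)=0$. The following convergences hold in probability.*

*(I) We have $\mathsf H_n^*/\ln n\to\kappa_2$.*

*(II) If $U_n$ is a uniform vertex and $\mathcal C_n$ is the largest component, then*
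$$\frac{\mathsf{Height}(U_n)}{\ln n}-\kappa_1\mathbf 1_{\{U_n\in\mathcal C_n\}}\to0.$$

*They also hold for the uniform simple graph with the same degrees.*

The constants are explicit. The function $I(z)=\beta(z\ln z-z+1)$ increases from $0$ to $\infty$ on $(1,\infty)$. Let $z_k$ solve $I(z_k)=k$. The derivative of the ratio defining $\kappa_k$ has the sign of $I(z)-k$, so

$$\kappa_k=\begin{cases}\beta z_k&\text{if }z_k\le1/\mu,\\[4pt] \dfrac\beta\mu+\dfrac{k-I(1/\mu)}{\ln(1/\mu)}&\text{otherwise.}\end{cases}\tag{1.2}$$

In the first regime, the record is set by a path made of unusually light edges. In the second, such a path is extended at one or both ends into a tall pendant tree.

**Examples.** For $d$-regular graphs, $\mu=0$ and we recover the constants of [3]. Our main example is the following.

**Corollary 2.** *For every $\lambda>1$, assertions (I) and (II) hold for $G(n,\lambda/n)$, with $\beta=\lambda/(\lambda-1)$ and with $\mu\in(0,1)$ defined by $\mu e^{-\mu}=\lambda e^{-\lambda}$.*

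The lower bound of [6] for $\mathsf H_n^*/\ln n$ is $\beta+2/\ln(1/\mu)$. Since $z-1>\ln z$, it is strictly below $\kappa_2$ for every $\lambda>1$. At $\lambda=2$ the two values are about $4.22$ and $5.47$. As $\lambda\to\infty$, $(\kappa_1,\kappa_2)$ tends to the complete-graph values $(e,\alpha^*)$.

Numerically, the regime changes at $\lambda\approx2.15$ for $\kappa_2$ and at $\lambda\approx1.80$ for $\kappa_1$. The latter is also where Kammerer, Kortchemski and Sénizergues [14] found a phase transition for the height of the SIR infection tree. Their result is the closest precedent for (II).

**Ideas of the proof.** Conditionally on the number of active half-edges at each step, Dijkstra's algorithm builds a uniform attachment forest with freezing. Read backwards, this forest is a growth-coalescent process as in [4], and depths become sums of independent Bernoulli variables. In the absence of cycles, this Bernoulli representation goes back to Bühler [8], and it was used for typical hopcounts in [5, 6], together with an exploration from both endpoints.

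To reach the maximum we must control events of probability $n^{-2}$. At that scale the number of active half-edges can stay small for a long time. The main new ingredient is a supermartingale that handles these stretches and yields exponential moments exactly in the range $z<1/\mu$.

The lower bound adapts the chaining argument of [4] to paths grown from many sources. Looking for light paths and then excluding shortcuts is the strategy of [1, 3]. The role of pendant trees is familiar from the unweighted diameter [11, 15] and from [6].

**Plan of the paper.** Section 2 describes the exploration and its time reversal. Sections 3 and 4 prove the upper and lower bounds. Section 5 deduces Theorem 1 and Corollary 2, and Section 6 lists some open questions.

## 2 Shortest path trees and uniform attachment with freezing

The notation of this section is collected below. We write "whp" for "with probability tending to $1$".

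| Symbol | Meaning |
|---|---|
| $\mathrm{dp}(a)$ | depth of the half-edge $a$ |
| $S_i$ | number of active half-edges after step $i$ |
| $X_i$ | number of half-edges activated at step $i$ |
| $\xi_i$ | $X_i$, or $*$ if step $i$ is a collision |
| $Z_j$ | average of $z^{\mathrm{dp}(a)}$ over the active half-edges after step $j$ |
| $\Pi_j$ | $\prod_{i\le j}\big(1+(z-1)X_i/S_i\big)$ |

### 2.1 Exploring the graph

We reveal the pairing gradually. A vertex is *touched* if it is a starting point or if one of its half-edges has been paired.

In the *exploration from $u$*, the half-edges of $u$ are initially active, with depth $0$. At each step, a uniform active half-edge $a$ is paired with a uniform other unpaired half-edge $b$. There are two outcomes.

- If $b$ belongs to an untouched vertex $w$, then $w$ is *discovered* at depth $\mathrm{dp}(a)+1$. Its other $d_w-1$ half-edges become active, with that depth.
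- If $b$ is active, the step is a *collision*.

Paired half-edges are no longer active, and the exploration ends when no active half-edge remains.

Suppose that we interrupt it after $m$ steps. Let $B$ be the set of touched vertices, and call the remaining active half-edges *targets*. For $v\notin B$, we may then run a *second exploration* from $v$. It has a third possible outcome: if $b$ is a target, the step is a *contact* and the exploration ends.

**Lemma 3.** *The explorations can be coupled with the weights so that every vertex $w$ discovered from $u$ has depth $\mathsf H(u,w)$. Moreover, $v\notin B$ is connected to $u$ if and only if the second exploration ends with a contact. In that case, $\mathsf H(u,v)=\mathrm{dp}(a)+\mathrm{dp}(b)+1$, where $\{a,b\}$ is the contact edge.*

*Proof.* Fix the multigraph, and discover the vertices in order of weighted distance from $u$. Let $T$ be the distance of the last discovered vertex. An edge leaving the discovered set from $y$ has *residual weight* equal to its weight minus $T-\mathrm{dist}(u,y)$. By memorylessness, given the past, these residual weights and the weights of the edges between undiscovered vertices are independent exponentials of mean $1$.

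The next tree edge is therefore uniform among the edges leaving the discovered set. Each of these contains exactly one active half-edge, so the exploration makes the same choice by rejection sampling.

The distance from $u$ increases along the optimal path to $v\notin B$, so this path leaves $B$ only once. From there on, it is the lightest path between $B$ and $v$ for the residual weights. By the same argument, the second exploration finds it. ∎

### 2.2 The recursive and the growth-coalescent constructions

Set $\xi_i=X_i=d_w-1$ if step $i$ discovers $w$. Set $\xi_i=*$ and $X_i=0$ if it is a collision. Then $S_i=S_{i-1}+X_i-1$ in the first case and $S_i=S_{i-1}-2$ in the second. Once the exploration has ended, we set $S_i=0$.

The half-edges that have been active form a forest, in which the children of $a$ are those activated when $a$ was paired. The law of the outcome of a step depends on the earlier outcomes, but not on which active half-edges were chosen. Hence, given the first $j$ outcomes and on $\{S_j>0\}$, the forest is built as follows.

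**Algorithm 1.** Start with $S_0$ active roots. For $i=1,\dots,j$:

- if $\xi_i=*$, freeze two distinct active vertices chosen uniformly;
- otherwise, give $\xi_i$ active children to a uniform active vertex, and freeze that vertex.

This is a version of the model of [4] with multiple births. Its time reversal is the following.

**Algorithm 2.** Start with $S_j$ one-vertex trees, marked as active. For $i=j,\dots,1$:

- if $\xi_i=*$, add two one-vertex trees;
- otherwise, choose a uniform set of $\xi_i$ trees among the $S_i$ present, and make their roots the children of a new root.

**Proposition 4.** *The two algorithms produce the same law on rooted forests with marked active vertices.*

*Proof.* In Algorithm 1, list the active vertices in a fresh uniform order at each time. Step $i$ is described by three pieces of data:

- the positions of the newly frozen vertices in list $i-1$;
- the positions of the newborn vertices in list $i$;
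- a bijection between the remaining positions of the two lists.

These data are uniform, and independent for different $i$. Now read them from $i=j$ down to $1$, and associate with each position in list $i$ the final subtree of the corresponding vertex, restricted to the descendants born after step $i$. These subtrees evolve according to Algorithm 2. ∎

**Lemma 5.** *Let $z>1$. On $\{S_j>0\}$, the conditional expectation of $Z_j$ given the first $j$ outcomes is $\Pi_j$. For a second exploration, this holds conditionally on the first one.*

*Proof.* In Algorithm 2, the depth of a given active vertex increases by one exactly when its tree is chosen. At step $i$ this has probability $X_i/S_i$, whatever happened before. So its depth is a sum of independent Bernoulli variables with these parameters. ∎

### 2.3 The law of one step

By (1.1), the square of the degree of a uniform vertex is uniformly integrable. In particular, $\max_vd_v=o(\sqrt n)$.

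**Lemma 6.** *Fix $\eta>0$, and pair a half-edge of a touched vertex when at most $n^{1-\eta}$ vertices are touched. Uniformly over the past, its partner belongs to a touched vertex with probability $O(n^{-\eta/2})$. If $p_n(x)$ is the probability that the partner belongs to an untouched vertex of degree $x+1$, then, again uniformly,*

$$\sum_{x\ge0}(1+x)\,|p_n(x)-\mathbb P(X=x)|\to0.$$

*Proof.* By Cauchy–Schwarz, the touched vertices have total degree $O(n^{1-\eta/2})$. By uniform integrability, their squared degrees sum to $o(n)$. Hence $p_n(x)\to\mathbb P(X=x)$ for every $x$, and $\sum_x(1+x)p_n(x)\to1+\nu$. Scheffé's lemma concludes. ∎

## 3 The upper bound

Only (1.1) is used in this section.

### 3.1 Exponential moments of the depth

**Lemma 7.** *Let $1<z<1/\mu$ and $\gamma>\beta(z-1)$. There exist $C>0$ and $r,\rho\in(0,1)$ such that, for large $n$, any starting vertex and any $j\le n^{2/3}$,*

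$$\mathbb E\big[Z_jS_j^{-\gamma};\,S_j>0\big]\le C,\qquad \mathbb E\big[r^{S_j};\,S_j>0\big]\le C\rho^j.$$

*The same bounds hold for a second exploration, conditionally on a first one of at most $n^{2/3}$ steps.*

*Proof.* For a function $f\ge0$ with $f(0)=0$, and for $s\ge1$, let

$$Qf(s)=\mathbb E\Big[\Big(1+\frac{(z-1)X}{s-1+X}\Big)f(s-1+X)\Big],$$

where the integrand is $0$ when $s-1+X=0$. Define $Q_nf(s)$ in the same way with the true conditional law of the next step, from a state with $s$ active half-edges. A collision then contributes $f(s-2)$ and a contact contributes $0$. If $Q_nf\le f$ always holds, then $\Pi_jf(S_j)$, taken to be $0$ when $S_j=0$, is a supermartingale. We build such a function from two pieces.

*Few active half-edges.* We have $z\varphi'(q)<1$, and $\varphi(r)<r$ for $r\in(q,1)$. So we can choose $r\in(q,1)$ with

$$\rho_0:=\max\{\varphi(r)/r,\;z\varphi'(r)\}<1.$$

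For $g(s)=sr^{s-1}$,

$$Qg(s)=\mathbb E\big[(s-1+zX)r^{s+X-2}\big]=r^{s-1}\Big((s-1)\frac{\varphi(r)}r+z\varphi'(r)\Big)\le\rho_0\,g(s).$$

After division by $g(s)$, the outcome $X=x$ contributes at most $(1+zx)r^{x-1}$, which is bounded in $x$. A collision contributes at most $r^{-2}$. Fix $\rho\in(\rho_0,1)$. By Lemma 6, for large $n$,

$$Q_ng(s)\le\rho\,g(s)\qquad\text{for all }s\ge1.\tag{3.1}$$

Thus $\rho^{-j}\Pi_jg(S_j)$ is a supermartingale. Since $\Pi_j\ge1$, $g$ is bounded and $g(s)\ge r^s$ for $s\ge1$, the second bound of the lemma follows.

*Many active half-edges.* Let $f(s)=s^{-\gamma}$ for $s\ge1$. For $s\ge3$, the outcome $X=x$ contributes $f(s)(1+\psi_s(x)/s)$, where

$$\psi_s(x)=s\Big[\Big(1+\frac{(z-1)x}{s-1+x}\Big)\Big(1+\frac{x-1}s\Big)^{-\gamma}-1\Big].$$

For $x\ge1$ we have $-\gamma(x-1)\le\psi_s(x)\le(z-1)x$, and $\psi_s(0)$ is bounded. As $s\to\infty$, $\psi_s(x)\to(z-1)x-\gamma(x-1)$. By dominated convergence,

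$$\mathbb E[\psi_s(X)]\to(\nu-1)\big(\beta(z-1)-\gamma\big)<0.$$

So there are $c>0$ and $s_0\ge3$ such that $\mathbb E[\psi_s(X)]\le-c$ for $s\ge s_0$. A collision has probability $o(1)$ and contributes $f(s)(1+O(1/s))$. Lemma 6 therefore gives, for large $n$ and all $s\ge s_0$,

$$Q_nf(s)\le f(s)\Big(1+\frac{-c+o(1)}s\Big)\le f(s).$$

*Combining the two.* For $s<s_0$ we have $Q_nf(s)\le z$. Choose $A$ such that $A(1-\rho)g(s)\ge z$ for $1\le s<s_0$. By (3.1), the bounded function $F=f+Ag$ satisfies $Q_nF\le F$ for all $s\geq1$. With Lemma 5, we get

$$\mathbb E[Z_jS_j^{-\gamma};S_j>0]\le\mathbb E[\Pi_jF(S_j)]\le\sup F.\qquad∎$$

### 3.2 Meeting in the middle

**Proposition 8.** *Let $1<z<1/\mu$ and $x,\varepsilon>0$. For large $n$ and every vertex $u$,*

$$\mathbb P\big(\mathsf{Height}(u)\ge x\ln n\big)\le n^{1+\beta(z-1)-x\ln z+\varepsilon}.$$

*Proof.* Fix $\gamma>\beta(z-1)$ and $\delta\in(0,1/10)$. Put $m=\lceil n^{1/2+\delta}\rceil$ and $N=n^{1/2+2\delta}$. Explore from $u$ for $m$ steps. For a given $v$, if $v\notin B$ and $S_m>0$, run a second exploration from $v$. We denote its quantities by primes.

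We first discard three events, each of probability at most $\exp(-n^\delta)$ for large $n$.

1. *One of the explorations has more than $N$ active half-edges within its first $m$ steps.* The $X_i$ are at most $\sqrt n$ and have conditional mean at most $2\nu$. So $\mathbb E[e^{X_i/\sqrt n}\mid\text{past}]\le1+4\nu/\sqrt n$. For each exploration, the probability is thus at most $\exp(1+4\nu m/\sqrt n-N/\sqrt n)$.
2. *We have $0<S_m<cm$*, where $c>0$ is such that $\rho r^{-c}<1$. By Lemma 7, the probability is at most $C(\rho r^{-c})^m$.
3. *We have $S_m\ge cm$, and the second exploration lasts more than $m$ steps.* Each of its steps is a contact with probability at least $cm/\ell_n$. So the probability is at most $\exp(-cm^2/\ell_n)$.

These errors remain negligible after summing over $v$.

Consider the vertices discovered by the first exploration. The half-edge paired at step $j+1$ is uniform among the active ones. By Lemmas 3 and 7, outside the discarded events these vertices contribute to $\sum_v\mathbb E[z^{\mathsf H(u,v)}]$ at most

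$$1+z\sum_{j<m}\mathbb E[Z_j;\,0<S_j\le N]=O(mN^\gamma).$$

Now take $v\notin B$, and suppose that $S_m\le N$. Given the past, step $j+1$ of the second exploration is a contact with probability at most $2N/\ell_n$. Given a contact, its two half-edges are independent and uniform among the targets and among the active half-edges, respectively. So $v$ contributes at most

$$\frac{2zN}{\ell_n}\sum_{j<m}\mathbb E\big[Z_mZ'_j;\,0<S_m\le N,\ 0<S'_j\le N\big]=O\Big(\frac{mN^{1+2\gamma}}n\Big).$$

Here we applied Lemma 7 to the second exploration and then to the first.

The total over $v$ is $O(n^{1+3\delta+\gamma(1+4\delta)})$. We conclude by Markov's inequality, taking $\delta$ and $\gamma-\beta(z-1)$ small. ∎

## 4 The lower bound

Let $\zeta$ be the survival probability of the branching process in which the root has $D$ children and all other individuals reproduce like $X$. We use the standard fact that, under (1.1), the neighbourhood of $U_n$ of any fixed radius converges in law to the corresponding generations of this process [10].

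**Proposition 9.** *Under the assumptions of Theorem 1, the following hold.*

*(I) If $x<\kappa_2$, then $\mathsf H_n^*\ge x\ln n$ whp.*

*(II) If $x<\kappa_1$, then $\liminf_n\mathbb P(\mathsf{Height}(U_n)\ge x\ln n)\ge\zeta$.*

We treat both assertions together, with $k=2$ for (I) and $k=1$ for (II). We look for a long light path with pendant trees at $k$ of its ends. The parameters are tuned so that about $n^{\varepsilon/2}$ such structures are expected, while each has a shortcut with probability about $n^{-\varepsilon}$. Then some structure exists, and none has a shortcut.

### 4.1 Choice of the parameters

Fix a small $\varepsilon>0$ and let $\delta=\varepsilon/10$. We choose $z>1$ and $b\ge0$ such that

$$k-1+\sigma-kb=\varepsilon/2,\qquad\text{where }\sigma=(1-\varepsilon)(1-I(z)).\tag{4.1}$$

If $z_k\le1/\mu$, take $b=0$ and solve for $z$. Then $z\to z_k$ as $\varepsilon\to0$.

Otherwise $\mu>0$, which under our assumptions forces $\mathbb P(D=1)>0$. Take $z=1/\mu$ and solve for $b$. Then $b\to(k-I(1/\mu))/k>0$ as $\varepsilon\to0$.

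In both cases $\sigma<1-\varepsilon$, so $b\le1-3\varepsilon/4$. Moreover, by (1.2),

$$(1-\varepsilon)\beta z+\frac{kb}{\ln(1/\mu)}\longrightarrow\kappa_k\qquad\text{as }\varepsilon\to0,\tag{4.2}$$

where the second term is absent if $b=0$.

Our path will have total weight at most $t$ and average edge weight at most $\omega$, where

$$t=\frac{(1-\varepsilon)\ln n}{\nu-1},\qquad\omega=\frac1{\nu z}<1.$$

Put $\chi=\ln\nu+1+\ln\omega-\omega$. A direct computation gives $\chi t/\omega=\sigma\ln n$.

Let $\Gamma_i$ be a sum of $i$ independent exponential weights. The Chernoff bound gives

$$\nu^i\,\mathbb P(\Gamma_i\le i\omega)\le e^{i\chi},\tag{4.3}$$

and by Cramér's theorem the exponent is sharp. For integers $M$ and $K$, set

$$\theta=\mathbb E[X;X<M]^K\,\mathbb P(\Gamma_K\le K\omega),\qquad R=\Big\lfloor\frac t{K\omega}\Big\rfloor,\qquad L=KR.$$

Thus $L\sim(1-\varepsilon)\beta z\ln n$. Since $K^{-1}\ln(\theta/8)\to\chi$ as $M,K\to\infty$, we may fix $M$ and $K$, as large as we wish, such that for large $n$

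$$n^{\sigma-\delta}\le(\theta/8)^R\le n^{\sigma+o(1)}.\tag{4.4}$$

We also require that $\mathbb P(D=d_*)>0$ for some $d_*\in[2,M]$.

### 4.2 Pendant trees

Here we assume that $b>0$. Let $\mathcal T$ be a Bienaymé tree with offspring law $X$, and set

$$q_M=\mathbb P(|\mathcal T|\le M),\qquad\mu_M=\sum_{1\le x<M}x\,\mathbb P(X=x)\,q_M^{x-1}.$$

Then $\mu_M\uparrow\mu$ as $M\to\infty$, and we take $M$ large enough that $\mu_M>0$. Let $h=\lceil b\ln n/\ln(1/\mu_M)\rceil$.

A *spine* of a plane tree is a path of $h$ vertices from the root to a leaf, such that each of its vertices has fewer than $M$ children and each subtree hanging from it has at most $M$ vertices. Let $\mathcal H$ be the set of plane trees that have a spine and have positive probability under the law of $\mathcal T$. They have at most $hM^2$ vertices, each with fewer than $M$ children.

The expected number of spines of $\mathcal T$ is $\mathbb P(X=0)\mu_M^{h-1}$. Two spines of the same tree can differ only in their last $M$ vertices, so a tree has at most $M^M$ spines. Hence $\mathbb P(\mathcal T\in\mathcal H)=n^{-b+o(1)}$.

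We say that a half-edge carries a *pendant tree* if its edge is a bridge and the part of $G_n$ beyond this bridge is a tree of $\mathcal H$. Children are ordered by a fixed ordering of the half-edges.

A *pendant trial* from an unpaired half-edge explores what lies beyond it in depth-first order. It stops after $hM^2$ pairings, or as soon as it hits a touched vertex. It succeeds if it reveals a pendant tree.

**Lemma 10.** *Uniformly over the past, if at most $n^{1-\delta/2}$ vertices are touched, a pendant trial succeeds with probability $n^{-b+o(1)}$.*

*Proof.* The probability of revealing a given tree of $\mathcal H$ is a product of $O(\ln n)$ factors $p_n(x)$, with $x<M$ and $\mathbb P(X=x)>0$. By Lemma 6, each factor equals $(1+o(1))\mathbb P(X=x)$. Sum over $\mathcal H$. ∎

### 4.3 Chaining

For $k=2$, let $T_0$ be empty.

For $k=1$, fix $\eta>0$ and a large integer $P_0$. On survival, the generation sizes of the branching process tend to infinity. So, with probability at least $\zeta-\eta$ for large $n$, revealing a neighbourhood of $U_n$ of suitable fixed radius gives a tree $T_0$ with bounded total degree and at least $P_0$ unpaired half-edges. We condition on such a $T_0$, and call $P_0$ of these half-edges *initial*.

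A *candidate* is a path $\pi$ with $L$ edges and weight at most $L\omega$, with the following properties.

- If $k=2$, all its vertices have degree at most $M$. If $b>0$, each of its ends has a half-edge carrying a pendant tree.
- If $k=1$, it starts with an initial half-edge, and its other vertices lie outside $T_0$ and have degree at most $M$. If $b>0$, its last vertex has a half-edge carrying a pendant tree.

The pendant trees are part of the candidate. They must be disjoint from each other and from $T_0\cup\pi$.

**Lemma 11.** *For $k=2$, a candidate exists whp. For $k=1$ and $P_0$ large enough, a candidate exists with probability at least $1-\eta-o(1)$.*

*Proof.* For $k=2$, put $P_0=\lceil n^{1-b-2\delta}\rceil$. In both cases, let $P_i=\lceil P_0(\theta/8)^i\rceil$ for $i\le R$. This sequence is monotone. By (4.1) and (4.4),

$$n^{b+\varepsilon/5}\le P_R\le n^{1-2\delta}\qquad\text{for large }n.$$

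For $k=2$, all the $P_i$ exceed a fixed positive power of $n$. For $k=1$, we have $\sigma>\delta$, so they grow geometrically.

We build successive lists of $P_i$ unpaired half-edges. Each member of list $i$ is attached to the end of a path with $iK$ edges and weight at most $iK\omega$. The whole construction touches $O(n^{1-\delta}\ln n)$ vertices, so Lemmas 6 and 10 apply throughout.

*The first list.* For $k=1$, it consists of the initial half-edges. For $k=2$ and $b=0$, take one half-edge from each of $P_0$ vertices of degree $d_*$.

For $k=2$ and $b>0$, repeatedly pick an untouched vertex of degree $d_*$ and run a pendant trial from its first half-edge. On success, add its second half-edge to the list. Stop after $2P_0$ successes or $\lceil n^{1-\delta}\rceil$ trials. By Lemma 10, whp there are $2P_0$ successes. Each pairing uses up a member of the list with probability $O(P_0/n)$, so the expected number of members lost is $o(P_0)$. Whp at least $P_0$ remain, and we keep $P_0$ of them.

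*From one list to the next.* A *block trial* from an unpaired half-edge reveals the $K$ generations beyond it, together with their edge weights. It does not continue from vertices of degree greater than $M$. If it hits a touched vertex, it is *spoiled*: it stops at once and outputs nothing. Otherwise, it outputs the unpaired half-edges of those vertices of generation $K$ that have degree at most $M$ and are reached by a path of weight at most $K\omega$.

A trial makes at most $M^K$ pairings and outputs $Y\le M^K$ half-edges. By Lemma 6, given the past, $Y$ has mean $\theta+o(1)$ and the trial is spoiled with probability $o(1)$.

Run $\lfloor P_i/2\rfloor$ block trials from unpaired members of list $i$. This is possible because each trial uses up at most two members. A spoiled trial destroys at most one earlier output. So the number of surviving outputs is at least the sum of the variables $Y-\mathbf 1_{\{\text{spoiled}\}}$. These variables are bounded, and their conditional means are at least $3\theta/4$.

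By Azuma's inequality, with probability at least $1-e^{-cP_i}$ at least $\lfloor P_i/2\rfloor\theta/2$ outputs survive. Here $c>0$ depends on neither $n$ nor $P_0$. When $P_i$ is large, this number is at least $P_{i+1}$, and we keep $P_{i+1}$ of the outputs. The total failure probability $\sum_{i<R}e^{-cP_i}$ is $o(1)$ for $k=2$. It is at most $\eta$ for $k=1$ if $P_0$ is large.

*The last list.* If $b=0$, any member of list $R$ gives a candidate. If $b>0$, run $\lfloor P_R/2\rfloor$ pendant trials from unpaired members of this list. Since $P_R\ge n^{b+\varepsilon/5}$, whp one of them succeeds, by Lemma 10. ∎

### 4.4 Candidates are optimal paths

Let $t'=t+\ln\ln n$. A *bypass* of a candidate is a path of weight at most $t'$ that joins two distinct vertices of $T_0\cup\pi$ and uses no edge and no other vertex of $T_0\cup\pi$.

**Lemma 12.** *Whp no candidate has a bypass.*

*Proof.* Let $\nu_n=\ell_n^{-1}\sum_vd_v(d_v-1)$, so that $\nu_n\to\nu$, and let $i_0=\lceil\ln^2n\rceil$. Suppose that $O(\ln n)$ edges have been revealed, and fix two unpaired half-edges. For $i\le i_0$, the expected number of paths of $i$ unrevealed edges that begin and end with these half-edges is at most

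$$\frac{(\ell_n\nu_n)^{i-1}}{(\ell_n-O(\ln^2n))^i}\le\frac{2\nu_n^{i-1}}{\ell_n}.\tag{4.5}$$

In particular, the expected number of paths of $i_0$ unrevealed edges with weight at most $t'$ is at most $2\ell_n\nu_n^{i_0-1}(t')^{i_0}/i_0!$. This tends to $0$, so we may ignore bypasses with $i_0$ edges or more.

Next we count the candidates. There are $O(n^{k-1})$ choices for the first half-edge of $\pi$, at most $\ell_n$ for the last one, and at most $M^2$ for those carrying the pendant trees. By (4.5), (4.3), Lemma 10 and (4.1), the expected number of candidates is at most

$$n^{k-1+o(1)}\,\nu_n^L\,\mathbb P(\Gamma_L\le L\omega)\,n^{-kb}\le n^{k-1+\sigma-kb+o(1)}=n^{\varepsilon/2+o(1)}.$$

Now condition on the presence of a specified candidate. The remaining half-edges are paired uniformly, and their edges have independent weights. A bypass cannot enter a pendant tree, and $T_0\cup\pi$ has $O(\ln n)$ half-edges. By (4.5), the expected number of bypasses with fewer than $i_0$ edges is at most

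$$O\Big(\frac{\ln^2n}n\Big)\sum_{i\ge1}\nu_n^{i-1}\,\mathbb P(\Gamma_i\le t')=O\Big(\frac{\ln^2n}n\Big)\int_0^{t'}e^{(\nu_n-1)s}\,ds=n^{-\varepsilon+o(1)}.$$

So the expected number of candidates with such a bypass is at most $n^{-\varepsilon/2+o(1)}$. ∎

*Proof of Proposition 9.* Whp $T_0$ has total weight at most $\ln\ln n$. Take a candidate with no bypass. Let $u$ be $U_n$ if $k=1$, and the first vertex of $\pi$ if $k=2$. Let $v$ be the last vertex of $\pi$.

The path from $u$ to $v$ in the tree $T_0\cup\pi$ has weight at most $t'$. Any lighter path from $u$ to $v$ would contain a bypass, so this path is optimal. It has at least $L$ edges.

If $b>0$, extend it along the spines of the $k$ pendant trees. The extended path is still optimal, because each added edge is a bridge. Its number of edges is at least

$$L+kh\sim\Big((1-\varepsilon)\beta z+\frac{kb}{\ln(1/\mu_M)}\Big)\ln n.$$

By (4.2), the constant is as close to $\kappa_k$ as we wish when $\varepsilon$ is small and $M$ is large. If $b=0$, the same holds with $L$ alone. Lemmas 11 and 12 now give the result, since $\eta$ is arbitrary. ∎

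## 5 Proofs of the main results

*Proof of Theorem 1.* If $x>\kappa_k$, there is $z\in(1,1/\mu)$ with $k+\beta(z-1)-x\ln z<0$. Proposition 8 then gives $\mathsf{Height}(U_n)<x\ln n$ whp when $k=1$. After a union bound over $u$, it gives $\mathsf H_n^*<x\ln n$ whp when $k=2$. With Proposition 9 (I), this proves (I).

For (II), we use that $|\mathcal C_n|/n\to\zeta>0$ in probability under (1.1), see [7]. Fix $\eta>0$ and $x\in(0,\kappa_1)$. By local convergence, there is $J$ such that the event $E$ that the component of $U_n$ has more than $J$ vertices has probability at most $\zeta+\eta+o(1)$.

Up to probability $o(1)$, both $\{U_n\in\mathcal C_n\}$ and $\{\mathsf{Height}(U_n)\ge x\ln n\}$ are contained in $E$. Both have probability at least $\zeta-o(1)$, the second by Proposition 9 (II). So the three events coincide outside a set of probability $2\eta+o(1)$. Off $E$, the height is at most $J$. Together with the upper bound, this proves (II).

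Finally, $\sum_vd_v^2=O(\ell_n)$ implies that $G_n$ is simple with probability bounded away from $0$ [13]. Conditioned on being simple, it is uniform, and convergence in probability survives this conditioning. ∎

*Proof of Corollary 2.* Given its degrees, $G(n,\lambda/n)$ is a uniform simple graph. Its degree sequence satisfies (1.1) in probability, with $D$ Poisson of mean $\lambda$. Every subsequence has a further subsequence along which (1.1) holds almost surely, and there Theorem 1 applies conditionally on the degrees.

Here $X$ is also Poisson of mean $\lambda$, so $\nu=\lambda$ and $\mu=\lambda q$. The equation $q=e^{\lambda(q-1)}$ reads $\mu e^{-\mu}=\lambda e^{-\lambda}$. ∎

## 6 Perspectives and extensions

We end with some questions that this paper does not settle.

1. Theorem 1 excludes the case $\mathbb P(D=1)=0<\mathbb P(D=2)$. There, $\kappa_k$ is still an upper bound, and our proof shows that it is sharp when $z_k\le1/\mu$. Otherwise, we expect the answer to depend on how many vertices of degree one there are, and not only on $D$.
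2. What happens for power-law degrees with infinite variance? Lemma 5 remains valid, but the path counting of Section 4.4 does not.
3. The time reversal relies on memorylessness. What are the constants for other weight distributions?
4. What is the second-order term of $\mathsf H_n^*$, and does it change at the phase transition?

## References

[1] L. Addario-Berry, N. Broutin and G. Lugosi. The longest minimum-weight path in a complete graph. *Combin. Probab. Comput.* 19 (2010).

[2] H. Amini and M. Lelarge. The diameter of weighted random graphs. *Ann. Appl. Probab.* 25 (2015).

[3] H. Amini and Y. Peres. Shortest-weight paths in random regular graphs. *SIAM J. Discrete Math.* 28 (2014).

[4] É. Bellin, A. Blanc-Renaudie, E. Kammerer and I. Kortchemski. Uniform attachment with freezing. arXiv:2308.00493.

[5] S. Bhamidi, R. van der Hofstad and G. Hooghiemstra. First passage percolation on random graphs with finite mean degrees. *Ann. Appl. Probab.* 20 (2010).

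[6] S. Bhamidi, R. van der Hofstad and G. Hooghiemstra. First passage percolation on the Erdős–Rényi random graph. *Combin. Probab. Comput.* 20 (2011).

[7] B. Bollobás and O. Riordan. An old approach to the giant component problem. *J. Combin. Theory Ser. B* 113 (2015).

[8] W. J. Bühler. Generations and degree of relationship in supercritical Markov branching processes. *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 18 (1971).

[9] J. Ding, J. H. Kim, E. Lubetzky and Y. Peres. Diameters in supercritical random graphs via first passage percolation. *Combin. Probab. Comput.* 19 (2010).

[10] R. van der Hofstad. *Random Graphs and Complex Networks*, Volume 2. Cambridge University Press, 2024.

[11] D. Fernholz and V. Ramachandran. The diameter of sparse random graphs. *Random Structures Algorithms* 31 (2007).

[12] S. Janson. One, two and three times $\log n/n$ for paths in a complete graph with random weights. *Combin. Probab. Comput.* 8 (1999).

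[13] S. Janson. The probability that a random multigraph is simple. *Combin. Probab. Comput.* 18 (2009).

[14] E. Kammerer, I. Kortchemski and D. Sénizergues. The height of the infection tree. Preprint, 2025.

[15] O. Riordan and N. Wormald. The diameter of sparse random graphs. *Combin. Probab. Comput.* 19 (2010).
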